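\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\UU{\mathcal U}
\def\PP{\mathcal P}
\def\HH{\mathcal H}
\def\TT{\mathbb T}
\def\Hdim{\dim_{\mathrm H}}
\def\Pdim{\dim_{\mathrm P}}

\title[Uniform approximation at the critical exponent]{Dirichlet uniformly well-approximated numbers at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be irrational and let $\psi$ be a non-increasing function with $\psi(Q)\ge 1/Q$. We determine the Hausdorff and packing dimensions of the set of $y$ such that $\|n\theta-y\|<\psi(Q)$ has a solution $1\le n\le Q$ for every large $Q$. This covers, for every $\theta$, the critical rate $1/Q$, which is excluded from the formulae of Kim--Liao and Kim--Neckrasov. For the rates $c/Q$ with $c\ge1$ we also find the Hausdorff measures of the set, and we show that its dimension is continuous in $c$ and constant for almost all $\theta$. For $c=1$ the dimension is one exactly when the geometric mean of the partial quotients of $\theta$ tends to one.
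\end{abstract}

\maketitle

\section{Introduction}

Write $\|t\|$ for the distance between a real number $t$ and $\mathbb Z$. By Dirichlet's theorem, $\|n\theta\|<1/Q$ has a solution $1\le n\le Q$ for every $Q\ge1$. This is no longer true when $n\theta$ is replaced by $n\theta-y$, and one may ask for how many $y$ it remains true.

Fix an irrational $\theta\in(0,1)$, with partial quotients $a_k$ and convergents $p_k/q_k$. For a non-increasing function $\psi:\mathbb N\to(0,\infty)$ tending to zero, let
\[
\UU_\psi[\theta]=\Big\{y\in\TT:\ \min_{1\le n\le Q}\|n\theta-y\|<\psi(Q)\ \text{ for all large integers } Q\Big\},
\]
where $\TT=\mathbb R/\mathbb Z$. When $\psi(Q)=Q^{-\tau}$ we write $\UU_\tau[\theta]$.

The corresponding asymptotic problem, with $\|n\theta-y\|<\psi(n)$ for infinitely many $n$, is well understood. The Hausdorff dimension was found by Bugeaud \cite{Bu} and by Schmeling and Troubetzkoy \cite{ST} for power functions, and by Kim, Rams and Wang \cite{KRW} for all monotone functions. For the Lebesgue measure in the uniform problem, see Bugeaud and Laurent \cite{BL}, Kleinbock and Wadleigh \cite{KW}, and Moshchevitin and Neckrasov \cite{MN}.

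Let $w=\varlimsup\log q_{k+1}/\log q_k$. The main theorem of Kim and Liao \cite{KL} gives $\Hdim\UU_\tau[\theta]$ for $\tau\notin\{1/w,1,w\}$. They also proved that the dimension is continuous in $\tau$ away from $1$. Thus the only missing exponent is that of Dirichlet's theorem. There they obtained the bounds
\[
\frac1{w+1}\le\Hdim\UU_1[\theta]\le\frac2{w+1}
\]
and computed some examples. For almost every $\theta$, these bounds say only that the dimension lies in $[1/2,1]$.

Recently T.~Kim and Neckrasov \cite{KN} extended the formulae of \cite{KL} to all matrices and to a large class of functions, allowing $n$ of either sign. They compute the infimum and the supremum over $c>0$ of the dimension for $c\psi$. This gives the dimension for $\psi$ whenever the constant $c$ is irrelevant, which for rotations includes every $\tau\ne1$. At $\tau=1$ the constant does matter \cite[Remark 1.5]{KN}.

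In this paper we keep the constant. Call a positive integer $n$ \emph{admissible} if
\[
\min_{1\le j\le Q}\|(n-j)\theta\|<\psi(Q)\qquad\text{for every }1\le Q<n .
\]
Let $N_k=N_k(\theta)$ be the number of admissible integers $n\le q_k$, and put
\[
\delta_k=\min\Big\{\frac1{q_k},\ \min_{Q\ge1}\Big(\psi(Q)+\frac{Q}{q_kq_{k+1}}\Big)\Big\}.
\]
We denote the packing dimension by $\Pdim$.

\begin{theorem}\label{main}
Let $\theta$ be any irrational and suppose that $\psi(Q)\ge1/Q$ for all $Q$. Then
\[
\Hdim\UU_\psi[\theta]=\varliminf_{k\to\infty}\frac{\log N_k}{-\log\delta_k},
\qquad
\Pdim\UU_\psi[\theta]=\varlimsup_{k\to\infty}\frac{\log N_k}{\log q_k}.
\]
In particular, for $\psi(Q)=c/Q$ with $c\ge1$, and hence for $\UU_1[\theta]$,
\[
\Hdim\UU_\psi[\theta]=\varliminf_{k\to\infty}\frac{2\log N_k}{\log (q_kq_{k+1})}.
\]
\end{theorem}

For $\tau<1$ one recovers the formula of \cite{KL}; see Example~\ref{ex1}. At the critical rates, $N_k$ is multiplicative along the continued fraction up to a bounded factor, and it determines the Hausdorff measures as well. Let $\mathsf G(\theta)=\{1/\theta\}$ be the Gauss map. By a \emph{dimension function} we mean a continuous increasing function $f$ with $f(0)=0$ and $f(r)/r$ non-increasing.

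\begin{theorem}\label{critical}
Let $\psi(Q)=c/Q$ with $c\ge1$.

\noindent (i) There is an effective constant $C$, depending only on $c$, such that
\[
C^{-1}\le\frac{N_{u+\ell}(\theta)}{N_u(\theta)\,N_\ell(\mathsf G^u\theta)}\le C
\]
for every irrational $\theta$ and all $u,\ell\ge0$.

\noindent (ii) For every irrational $\theta$ and every dimension function $f$,
\[
\HH^f(\UU_\psi[\theta])=
\begin{dcases}
0,&\text{if }\ \varliminf_{k\to\infty}N_k\,f\big((q_kq_{k+1})^{-1/2}\big)=0,\\
\HH^f(\TT),&\text{otherwise.}
\end{dcases}
\]
\end{theorem}

Part (ii) may be compared with the zero--full law of \cite{KN}. That law provides a threshold for the constant, with zero measure below it and full measure above it. It does not locate the threshold or treat the threshold itself.

These theorems have the following consequences.

\begin{theorem}\label{values}
Let $\psi(Q)=c/Q$ with $c\ge1$.

\noindent (i) For almost every $\theta$, both dimensions of $\UU_\psi[\theta]$ equal a constant $d(c)$. For every $k\ge1$,
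\[
d(c)=\frac{12}{\pi^2k}\int_0^1\frac{\log N_k(\theta)}{1+\theta}\,\mathrm d\theta+O_c\Big(\frac1k\Big).
\]
Moreover, $c\,(1-d(c))$ lies between two positive absolute constants.

\noindent (ii) If $\theta$ is quadratic and $d=\Hdim\UU_\psi[\theta]$, then $N_k/q_k^d$ is bounded away from $0$ and $\infty$, and $\HH^d(\UU_\psi[\theta])=\HH^d(\TT)$.

\noindent (iii) We have $\Hdim\UU_1[\theta]=1$ if and only if $(a_1a_2\cdots a_k)^{1/k}\to1$.
\end{theorem}

The dimension can jump as $\tau$ crosses $1$, but it does not jump as $c\ge1$ varies.

\begin{theorem}\label{conti}
Let $1\le c<c'\le c_0$ with $c'-c\le1/100$. For every irrational $\theta$,
\[
0\le\Hdim\UU_{c'/Q}[\theta]-\Hdim\UU_{c/Q}[\theta]\le\frac{C(c_0)}{|\log(c'-c)|}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{main} is false without a lower bound on $\psi$. In Example~\ref{ex3} both formulae fail for a function with $\psi(Q)>1/(3Q)$. We do not know whether they hold for the particular functions $c/Q$ with $c<1$. Nor do we have a closed expression for $d(1)$.
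\end{remark}

As in \cite{KL}, we start from the three distance theorem and remove holes from the circle, one partial quotient at a time. At the critical rate we cannot afford to lose a constant factor at every step. The main point is therefore to show that the intervals which are cut by the holes are not much more numerous than those left intact. Comparisons of full and non-full intervals are familiar for expanding maps with holes \cite{LM,AFGV}, where the required domination is a hypothesis. Here we derive it from Dirichlet's bound and a symmetry of the holes. The final formulae have the same shape as those for homogeneous Moran sets \cite{FWW}.

Section~\ref{sec:cantor} describes the holes, and Section~\ref{sec:count} contains the two counting estimates. We prove Theorem~\ref{main} in Section~\ref{sec:main}, Theorem~\ref{critical} in Section~\ref{sec:crit}, and Theorems~\ref{values} and~\ref{conti} in Section~\ref{sec:cons}. Three examples close the paper.

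\section{Cantor structures}\label{sec:cantor}

We assume $\psi(Q)\ge1/Q$ everywhere except in Example~\ref{ex3}. Unless stated otherwise, $C$ and the constants implied by $\ll$, $\asymp$ and $O$ are absolute. Partitions are understood up to finitely many points.

Put $q_{-1}=0$, $q_0=1$, $\eta_{-1}=1$ and $\eta_k=(-1)^k(q_k\theta-p_k)$. For $k\ge0$,
\[
\eta_{k-1}=a_{k+1}\eta_k+\eta_{k+1},\qquad q_k\eta_{k-1}+q_{k-1}\eta_k=1,\qquad \frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}}.
\]
Let $1\le s\le q_k$. The pair $(k,s)$ is \emph{long} if $s\le q_{k-1}$, and \emph{short} otherwise. We attach to it the numbers
\[
a=\begin{cases}a_{k+1}+1&\text{(long)},\\ a_{k+1}&\text{(short)},\end{cases}
\qquad\alpha=\frac{\eta_{k+1}}{\eta_k},\qquad A=a+\alpha,
\]
and the local coordinate $z$ given by $y=s\theta+(-1)^k\eta_kz$. By the three distance theorem \cite{Sl}, the $q_k$ intervals $0<z<A$ are the gaps of $\{\theta,\dots,q_k\theta\}$. The points $j\theta$ with $1\le j\le q_{k+1}$ inside such a gap are $z=b$, for $j=s+bq_k$ and $1\le b\le a-1$.

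Define the \emph{tile} $T_k(s)$, with \emph{base point} $s\theta$, and the \emph{cell} $I_k(s)$ of \emph{order} $k$, by
\[
T_k(s)=\{0<z<A-1\},\qquad I_k(s)=\{-1<z<A-1\}.
\]
Then $I_k(s)=T_{k+1}(s)\cup\{s\theta\}\cup T_k(s)$. The $q_k$ cells of order $k$ partition $\TT$ and have length $\eta_{k-1}$ or $\eta_{k-1}+\eta_k$. Their $2q_k$ tiles form a partition $\PP_k$. The tile $T_k(s)$ is partitioned into the consecutive tiles
\begin{equation}\label{children}
X_0,\ Y_1,\ X_1,\ \dots,\ Y_{a-1},\ X_{a-1},
\end{equation}
where
\[
X_b=(b,b+\alpha)=T_{k+2}(s+bq_k),\qquad Y_b=(b-1+\alpha,b)=T_{k+1}(s+bq_k).
\]
Accordingly, $I_k(s)$ is partitioned into the cells $I_{k+1}(s+bq_k)$, $0\le b\le a-1$.

If $a=1$, then $T_k(s)=T_{k+2}(s)$ and $(k+2,s)$ is long. So each tile $T$ has a unique representation $T_k(s)$ with $a\ge2$. We use this representation by default. We call $k$ the \emph{level} of $T$, and the tiles \eqref{children} its \emph{children}. Their levels lie between $k+1$ and $k+3$. For $b\ge1$, the children $X_b$ and $Y_b$ are \emph{partners}, and we write $X_b^*=Y_b$ and $Y_b^*=X_b$.

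For any pair $(k,s)$ put
\[
r_b=\frac{\psi(s+(b+1)q_k-1)}{\eta_k},\qquad m=m_k(s)=\min_{b\ge1}\,(b+r_b).
\]
For a tile $T$ of level $k$, also put $n=\min\{\lceil m\rceil-1,\ a-1\}$. The \emph{holes} of $T$ are the possibly empty intervals
\[
H_b=[\,b+r_b,\ A-r_b\,],\qquad 0\le b\le a-2 .
\]
We say that they have level $k$, and we denote their union by $H(T)$. Let $E_{u,v}$ be the complement of all holes with level in $[u,v)$, and let $E_u=\bigcap_vE_{u,v}$.

The interval $(0,m)$ in the next lemma is essentially the one used for the lower bounds in \cite[Section 2]{KL}.

\begin{lemma}\label{holes}
(i) We have $\UU_\psi[\theta]=\bigcup_uE_u$. An integer $s\in[1,q_k]$ is admissible if and only if $s\theta\in E_{0,k}$.

\noindent (ii) For every tile $T$ we have $H_0=\emptyset$ and $H(T)\subset T\setminus(0,m)$. Moreover $m>1+\alpha$, and $m>2$ if $a\ge3$.

\noindent (iii) We have $T\setminus H(T)\subset(0,m)\cup(A-n,A-1)$.
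\end{lemma}

\begin{proof}
(i) Each $Q\in[q_k,q_{k+1})$ is uniquely of the form $s+(b+1)q_k-1$ with $0\le b\le a-2$. The point $(Q+1)\theta$ splits the gap $(b,A)$ of $\{\theta,\dots,Q\theta\}$, and $H_b$ is the part of this gap where $\min_{j\le Q}\|j\theta-y\|\ge\psi(Q)$. Since $\psi$ is non-increasing, a point satisfying this inequality at some time still satisfies it just before its gap is split. Hence $E_u$ is the set where $\min_{j\le Q}\|j\theta-y\|<\psi(Q)$ for all $Q\ge q_u$. Both assertions follow, because a hole of level at least $k$ contains no point $s\theta$ with $s\le q_k$.

(ii) If $b\le a-2$, then $Q<q_{k+1}$ and so $r_b>1$. Similarly $r_{a-1}>\alpha$, because the corresponding $Q$ is less than $q_{k+2}$. This gives everything except $H_0=\emptyset$. For that we need $QA\eta_k<2$ with $Q=s+q_k-1$. In the short case, $QA\eta_k<2q_k\eta_{k-1}\le2$. In the long case,
\[
QA\eta_k<(q_k+q_{k-1})(\eta_{k-1}+\eta_k)\le2(q_k\eta_{k-1}+q_{k-1}\eta_k)=2 .
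\]

(iii) Let $z\in T\setminus H(T)$ with $z\ge m$. Then $m<A-1$, so $m\le n+1$ and the minimum defining $m$ is attained at some $1\le b\le a-2$. As $z\notin H_b=[m,A-m+b]$, we get $z>A-m+1\ge A-n$.
\end{proof}

For a fixed $u$ and a tile $T$ of level $k\ge u$, write $\Omega(T)=T\cap E_{u,k}$. Since holes lie inside their tiles, $\Omega(S)=S\cap E_{u,k+1}$ for every child $S$ of $T$. We number the children \eqref{children} by the \emph{positions} $0,1,\dots,2a-2$.

\begin{lemma}\label{sym}
(i) Every hole of level less than $k$ is centred at the midpoint of a tile of $\PP_k$.

\noindent (ii) The set $\Omega(T)$ has at most two components. If it has two, they are separated by a hole centred at the midpoint of $T$. For a child of a given tile, this can happen only at position $a-1$ or at a position greater than $a$.

\noindent (iii) If $s\le q_k$ and $s\theta\notin E_{u,k}$, then one of the two tiles of $I_k(s)$ is disjoint from $E_{u,k}$.
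\end{lemma}

\begin{proof}
The child at position $i$ has midpoint $(i+\alpha)/2$. The midpoint of the parent corresponds to $i=a-1$, and that of $H_b$ to $i=a+b$. This proves (i) by induction. A hole centred outside $T$ can only remove an initial or a final segment of $T$. Together with $H_0=\emptyset$, this gives (ii).

For (iii), take a hole containing $s\theta$. Its centre lies on one side of $s\theta$, at least as far away as the midpoint of the tile on that side. So the hole contains that tile.
\end{proof}

Put $\nu_k=q_{k+1}\delta_k$. Then $1\le\nu_k\le q_{k+1}/q_k$.

\begin{lemma}\label{one}
(i) For every tile $T$ of level $k$ we have $n\asymp\nu_k$, and $H(T)$ has at most $4n$ components.

\noindent (ii) Every cell of order $k$ contains $\gg\nu_k$ cells of order $k+1$ that lie in $E_{k,k+1}$, and $\ll\nu_k$ that meet $E_{k,k+1}$.

\noindent (iii) If $\psi(Q)=c/Q$, then $H(T)$ has at most $20c$ components.
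\end{lemma}

\begin{proof}
(i) As $bq_k\le s+(b+1)q_k-1\le(b+2)q_k$, we have
\[
m\asymp\min_{b\ge1}\big(b+q_{k+1}\psi(bq_k)\big)\asymp\min_{Q\ge q_k}\big(Q/q_k+q_{k+1}\psi(Q)\big).
\]
The values $Q<q_k$ play no role in $\delta_k$, since $\psi(Q)>1/q_k$ for them. Thus $n\asymp\min\{m,a_{k+1}\}\asymp\nu_k$. By Lemma~\ref{holes} (iii), all components of $T\setminus H(T)$ except the first lie in $(A-n,A-1)$. This interval consists of $2n-2$ children, and Lemma~\ref{sym} (ii) applies to each of them.

(ii) If $a=1$, there is a single subcell, it lies in $E_{k,k+1}$, and $\nu_k\le2$. Otherwise, by Lemma~\ref{holes}, the subcells with $b\le\max\{n-1,1\}$ lie in $E_{k,k+1}$, and at most $2n+1$ subcells meet it.

(iii) We may assume $A>20c$. Write $r_b=P/(b+x)$, with $x\in[1,2)$ and $P=c/(q_k\eta_k)\le c(A+1)$. The condition $A-b-2r_b\ge t$ defines a real interval of values of $b$, of length $\sqrt{(A+x-t)^2-8P}$. Since $8P\le\frac25(A+x)^2$, the lengths for $t=0$ and $t=1/2$ differ by less than $2$. So at most three non-empty holes are shorter than $1/2$. The other holes have consecutive indices and centres $1/2$ apart, so their union is an interval.
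\end{proof}

\section{Counting the cells}\label{sec:count}

For $u\le v$, let $M^+(u,v)$ be the number of cells of order $v$ that meet $E_{u,v}$, and let $M^-(u,v)$ be the number that lie in $E_{u,v}$. We first show that these cells are evenly distributed.

\begin{lemma}\label{even}
For either sign, every cell of order $k\le v$ contains $\asymp M^\pm(k,v)/q_k$ of the cells counted by $M^\pm(k,v)$. Consequently, for $u\le k\le v$,
\begin{equation}\label{mult}
\begin{split}
M^+(u,v)&\ll M^+(u,k)\,M^+(k,v)/q_k,\\
M^-(u,v)&\gg M^-(u,k)\,M^-(k,v)/q_k.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$ and the sign. Let $F_k(s)$ be the number of cells in $I_k(s)$ counted by $M^\pm(k,v)$. Suppose that $s'\le s$ and that $(k,s)$ and $(k,s')$ are both long or both short. The translation from $I_k(s)$ to $I_k(s')$ respects all subdivisions, and it does not decrease any of the radii $r_b$. Hence
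\begin{equation}\label{mono}
F_k(s)\le F_k(s').
\end{equation}

Let $V_k=\min_sF_k(s)$, and from now on let $s'$ attain this minimum. The subcell with $b=0$ is long and avoids the holes of level $k$. The subcell with $b=1$, when it exists, avoids them too. Therefore $V_k\ge V_{k+1}$ and $V_k\ge2V_{k+2}$, which gives $\sum_{j=k}^vV_j\le4V_k$.

Let $k<v$. By Lemma~\ref{one} (ii), $F_k(s)$ is at most a sum of $O(\nu_k)$ terms $F_{k+1}(s+bq_k)$. Terms with $b\ge2$ occur only if $a_{k+1}\ge2$. By \eqref{mono}, the $j$-th of these terms is at most $F_{k+1}(s'+b'q_k)$ for every subcell of $I_k(s')$ with $1\le b'\le j$. On the other hand, $V_k\ge\sum_{b'=1}^{B}F_{k+1}(s'+b'q_k)$ for some $B\gg\nu_k$. Taking $b'=\lceil j/C\rceil$, we see that the terms with $b\ge2$ add up to $O(V_k)$. Thus
\begin{equation}\label{step}
F_k(s)\le F_{k+1}(s)+D_{k+1}+O(V_k),
\end{equation}
where $D_j$ is the maximum of $F_j$ over the short pairs (zero if there are none).

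Suppose that $(k+1,\sigma)$ is short and $k+1<v$. Then $\sigma>s'$, so \eqref{mono} gives $F_{k+2}(\sigma)\le F_{k+2}(s')\le V_k$. Applying \eqref{step} to $F_{k+1}(\sigma)$, we get $D_{k+1}\le D_{k+2}+O(V_k)$. As $D_v\le1$, it follows that $D_{k+1}\ll V_k$. Now \eqref{step} reads $F_k(s)\le F_{k+1}(s)+O(V_k)$, and iteration gives $F_k(s)\ll V_k$.
\end{proof}

The rest of this section is devoted to the main estimate.

\begin{proposition}\label{key}
Let $K\ge2$ be an integer. Suppose that $H(T)$ has at most $K$ components for every tile $T$ with level in $[u,v)$. Then
\[
M^+(u,v)\le K^CM^-(u,v).
\]
\end{proposition}

Assume for the moment that $h:=v-3>u$, and put $L=4K+20$. We define \emph{weights} $g(T_k(s))=g_k(s)$ for $k\le h+1$. Let $g_h=g_{h+1}=1$. For $k<h$, let $g_k(s)$ be the total weight of those tiles \eqref{children} that lie in $(0,\min\{m,L\})$. This is consistent with $T_k(s)=T_{k+2}(s)$ when $a=1$.

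\begin{lemma}\label{weights}
(i) The weight $g_k(s)$ is non-increasing in $s$.

\noindent (ii) If a tile $S$ of level less than $h$ has a partner, then every child of $S$ has weight at most $g(S^*)$.

\noindent (iii) If $k,k'\ge1$ and $|k-k'|\le5$, then $g_k(s)\le K^Cg_{k'}(s')$ for all $s,s'$.
\end{lemma}

\begin{proof}
Both $a$ and $m_k(s)$ are non-increasing in $s$, so (i) follows by downward induction on $k$.

Let $k<h$ and $s,s'\le q_k$. Since $s'\le s+q_k$, we have $m_k(s')\ge m_k(s)-1$. Also, the two values of $a$ differ by at most one. So if a tile $X_b$ with $b\ge1$, or $Y_b$ with $b\ge2$, is counted in $g_k(s)$, then the tile with the same letter and index $b-1$ is counted in $g_k(s')$. By (i), the latter weighs at least as much. Hence
\begin{equation}\label{shift}
g_k(s)\le g_k(s')+g_{k+1}(s+q_k)+g_{k+2}(s),
\end{equation}
where the middle term is omitted if $s+q_k>q_{k+1}$.

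Let $(k,s)$ be long, with $k<h$. Counting $X_0$, $Y_1$ and $X_1$ gives
\begin{equation}\label{three}
g_k(s)\ge g_{k+2}(s)+g_{k+1}(s+q_k)+g_{k+2}(s+q_k).
\end{equation}
We claim that
\begin{equation}\label{down}
g_{k+1}(s)\le g_k(s)\qquad\text{if $(k,s)$ is long and $k\le h$.}
\end{equation}
This is clear for $k\ge h-1$. For smaller $k$, \eqref{shift} gives
\[
g_{k+1}(s)\le g_{k+3}(s)+g_{k+1}(s+q_k)+g_{k+2}(s+q_{k+1}).
\]
By downward induction and (i), each term is at most the corresponding term of \eqref{three}. This proves \eqref{down}.

For (ii), let $\{S,S^*\}=\{T_{k+1}(\sigma),T_{k+2}(\sigma)\}$, with $\sigma\le q_{k+1}$. The children of $S$ have the form $T_j(\sigma')$ with $\sigma'\ge\sigma$. If $S=T_{k+1}(\sigma)$, then $j\ge k+2$, and $g_j(\sigma')\le g_{k+2}(\sigma)$ by (i) and \eqref{down}. If $S=T_{k+2}(\sigma)$, then $j\ge k+3$, and $g_j(\sigma')\le g_{k+3}(\sigma)\le g_{k+1}(\sigma)$.

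For (iii), put $R_k=g_k(q_{k-1})$ and let $1\le k<h$. By (i), \eqref{three} and \eqref{down}, we have $R_k\ge2R_{k+2}$ and $R_k\ge R_{k+1}$. By \eqref{shift}, $g_k(s)\le R_k+R_{k+1}+g_{k+2}(s)$. Iterating, we obtain
\[
R_{k+2}\le g_{k+2}(s)\le g_k(s)\le4R_k .
\]
Finally $R_k\le4(2L+1)R_{k+1}$, because at most $2L+1$ tiles are counted in $R_k$.
\end{proof}

We now work in the tree of tiles that starts from $\PP_u$ and stops at $\PP_h$. The tiles of $\PP_h$ have level between $h$ and $h+2$. The other tiles of the tree have level less than $h$.

Call $T$ \emph{full} if $\Omega(T)=T$, and \emph{empty} if $\Omega(T)=\emptyset$. A non-empty tile has
\begin{itemize}
\item \emph{type} I if its base point lies in $E_u$;
\item \emph{type} II if it is not of type I and $\Omega(T)$ has two components;
\item \emph{type} III otherwise.
\end{itemize}
By Lemma~\ref{sym} (ii), a tile of type II has a partner. Define
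\[
\Phi(T)=\begin{cases}
g(T),&\text{$T$ of type I or III},\\
g(T)+g(T^*),&\text{$T$ of type II},\\
0,&\text{$T$ empty}.
\end{cases}
\]
A non-empty tile of level less than $h$ is \emph{poor} if none of its children is full.

\begin{lemma}\label{poor}
Let $T$ be poor, and let $\Sigma$ be the sum of $\Phi$ over its children. Then $\Sigma\le\Phi(T)$. Moreover, either $\Phi(T)-\Sigma$ is at least the weight of some child, or $T$ has a child of smaller type.
\end{lemma}

\begin{proof}
When the first alternative holds, we say that $T$ \emph{leaks}. Let $k$ be the level of $T$, and put $w_b=g(X_{b-1})+g(Y_b)$ for $1\le b\le a-1$. By Lemma~\ref{weights} (i), $w_b$ is non-increasing. We use two observations.
\begin{itemize}
\item[(a)] We have $\Phi(X_b)+\Phi(Y_b)\le g(X_b)+g(Y_b)\le w_b$. Indeed, by Lemma~\ref{sym} (iii), either both partners have type I or one of them is empty. If neither has type I or II, the first inequality holds with the weight of a child to spare.
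\item[(b)] An interval in $T\cap E_{u,k+1}$ meets at most two children, since $T$ is poor. They are adjacent. If neither has type II, they contribute at most $w_1$ to $\Sigma$.
\end{itemize}

\emph{Case 1: $m>L$ and $a>L$.} Every non-empty child contains a boundary point of $\Omega(T)$ or of $H(T)$, so there are at most $2K+4$ of them. The children with $b\le2K+6$ lie in $(0,m)$ and before the midpoint of $T$. By (b) they contribute at most $w_1$. By (a) the others contribute at most $(2K+4)w_{2K+7}$. As $g(T)\ge w_1+\dots+w_L$, the tile $T$ leaks.

In the remaining cases $m\le L$ or $a\le L$, so every child in $(0,m)$ is counted in $g(T)$. With $W=w_1+\dots+w_n$, we then have
\begin{equation}\label{budget}
g(T)\ge W,\qquad\text{and}\qquad g(T)\ge W+g(X_n)\ \text{ if } m\ge n+\alpha .
\end{equation}
If $a=2$, then $m\ge n+\alpha$. If $a\ge3$, then $n\ge2$.

\emph{Case 2: $T$ has type I.} Let $z_0>0$ be the first point of $T$ outside $E_{u,k+1}$. As $X_0$ is not full, $z_0<\alpha$. The hole starting at $z_0$ is centred at or beyond the midpoint of $T$, so it contains $[z_0,A-1-z_0]$. Thus only $X_0$ and $X_{a-1}$ can be non-empty. If $a\ge3$, then
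\[
\Sigma\le g(X_0)+g(X_1)+g(Y_1)\le W-g(Y_2).
\]
If $a=2$, then $X_1$ is at position $a$, so it is not of type II, and $\Sigma\le g(T)-g(Y_1)$. In both cases $T$ leaks.

For the last two cases, call $X_b$ and $Y_b$ \emph{far} if $b>a-n$, and call the other children \emph{near}. Since $n\le a-1$, (a) shows that the $n-1$ far pairs contribute at most $w_2+\dots+w_n$. By Lemma~\ref{holes} (iii), on the near children the set $E_{u,k+1}$ coincides with
\[
\Omega(T)\cap(0,m'),\qquad\text{where }m'=\min\{m,A-n\}.
\]

\emph{Case 3: $T$ has type III.} By (b), the near children contribute at most $w_1$, so $\Sigma\le W$. If $a=2$, then $T$ leaks by \eqref{budget}. Otherwise the pair $b=a-1$ is far. By (a), either it contains a child of type I or II, or $T$ leaks.

\emph{Case 4: $T$ has type II.} Let $H$ be the central hole separating the components of $\Omega(T)$, and let $J$ be the first component. Put $p=\lfloor a/2\rfloor$. Let $Z$ and $Z'$ be the children at positions $a-1$ and $a$. Thus
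\[
(Z,Z')=(X_p,Y_{p+1})\ \text{ for odd $a$},\qquad (Z,Z')=(Y_p,X_p)\ \text{ for even $a$}.
\]
If $m$ exceeds the right endpoint of $Z'$, then $n\ge\lceil a/2\rceil$ and $A-n\le p+\alpha$. So $m'$ never exceeds that endpoint. Also, if $Z$ is non-empty, then $H\subset Z$. Consequently every non-empty near child other than $Z'$ meets the interval $J\cap(0,m')$, and (b) applies to these children.

Among the near children only $Z$ can have type II. If it does, its partner is empty and $\Phi(Z)\le w_1$. Hence the near children contribute at most $w_1$, plus possibly the weight of one extra non-empty near child $S$. Here either $S=Z'$, or else $a$ is even, $Z$ is a near child of type II, and $S=X_{p-1}$. By Lemma~\ref{weights} (ii),
\[
\Sigma\le W+g(T^*)\le\Phi(T).
\]

If there is no extra child, or if $m\ge n+\alpha$, then $T$ leaks. So assume that $S$ occurs and that $m<n+\alpha$. For odd $a$, the child $Z'$ would be near and would meet $(0,m)$. This would give $n\le p$ and $m>p+\alpha$, a contradiction. Thus $a$ is even and $a\ge4$. As $Z$ or $Z'$ meets $(0,m)$, we have $m>p-1+\alpha$. Hence $n\ge p$ and $m>p$.

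If the point $z=p$ lies in $E_{u,k+1}$, then $Z$ has type I and we are done. Otherwise it lies in a hole of level less than $k$, and there are two possibilities.

Suppose that this hole is centred outside $T$. It misses $J$, so it covers $[p,A-1)$. The far pair $b=a-1$ is then empty, and $T$ leaks.

Suppose finally that $p\in H$. Then $Z$ is empty and $S=Z'$. So $H$ ends in $[p,p+\alpha)$, and by symmetry it begins in $(p-1,p-1+\alpha]$. By (b), the non-empty near children other than $Z'$ are among $X_{p-1}$ and $Y_{p-1}$. Neither of these has type II. By (a), either they have type I or $T$ leaks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Write $M=M^-(u,v)$. A full tile $T_k(s)$ of level $k<v$ contains the cell $I_v(s+q_k)$, which is counted by $M$ by Lemma~\ref{holes} (ii). A full tile $S$ of the tree contains at least $g(S)$ full tiles of $\PP_h$. It therefore contains at least $g(S)$ cells counted by $M$.

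For a tile $T$ of the tree, let $\beta(T)$ be the number of non-empty tiles of $\PP_h$ that are reached from $T$ by subdividing poor tiles only. By Lemma~\ref{poor}, $\beta\le\Phi$. By Lemma~\ref{weights} (iii), there is $\gamma=K^{-C}$ such that every child of a poor tile $T$ has weight at least $\gamma\Phi(T)$.

Now replace each poor tile by its children, discard the other tiles, and repeat. By Lemma~\ref{poor}, the total of $\Phi$ never increases. Starting from a tile of type I, it drops by a proportion at least $\gamma$ in one step. Hence it drops by at least $\gamma^2$ in two steps from type II, and by at least $\gamma^3$ in three steps from type III. Each step raises the level by at most three. So for $T$ of level $k\le h$,
\begin{equation}\label{decay}
\beta(T)\le(1-\gamma^3)^{\lfloor(h-k)/9\rfloor}\,\Phi(T).
\end{equation}

At most $M$ tiles of $\PP_h$ are full. Any other non-empty tile of $\PP_h$ has a last ancestor $T$ with a full child $S_T$, because the tiles of $\PP_u$ and their children $X_0$ are full. Such a $T$ has at most $2K+4$ children that are neither full nor empty. If its level is $k$, then by \eqref{decay} and Lemma~\ref{weights} (iii) it accounts for at most
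\[
K^C(1-\gamma^3)^{(h-k)/9}g(S_T)
\]
tiles of $\PP_h$. The tiles of level $k$ are disjoint, so the corresponding weights $g(S_T)$ add up to at most $M$. Summing over $k$, we find that $\PP_h$ has at most $K^CM$ non-empty tiles.

Let $\Pi_j$ be the number of boundary points of $E_{u,j}$. By Lemma~\ref{sym} (ii), $\Pi_h\le4K^CM$. For $u\le j<v$, at most $\Pi_j+M$ tiles of level $j$ are non-empty, so
\[
\Pi_{j+1}\le\Pi_j+2K(\Pi_j+M).
\]
Three applications give $\Pi_v\le K^CM$, with a larger $C$. If $v-u\le3$, the same follows directly from $\Pi_u=0$. Finally, $M^+(u,v)\le M+\Pi_v$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We need the following standard tools.

\begin{fact}[see \cite{Fa}]\label{fact}
Let $E\subset\TT$ be a Borel set, let $\mu$ be a probability measure on $E$, and let $f$ be a dimension function.

\noindent (i) If $\mu(J)\le\kappa f(|J|)$ for all short intervals $J$, then $\HH^f(E)\ge1/\kappa$.

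\noindent (ii) If $\varlimsup_{r\to0}\log\mu(B(y,r))/\log r\ge t$ for all $y\in E$, then $\Pdim E\ge t$.

\noindent (iii) The packing dimension is countably stable and is at most the upper box dimension.
\end{fact}

Write $M_k^\pm=M^\pm(0,k)$. By Lemmas~\ref{holes} (i) and~\ref{even},
\begin{equation}\label{sandwich}
M_k^-\le N_k\le M_k^+,\qquad M^+(u,k)\ll q_uM_k^+/M_u^- .
\end{equation}

\begin{lemma}\label{subexp}
We have $\log(M_v^+/M_v^-)=o(\log q_v)$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Let $\Delta(u,v)=M^+(u,v)/M^-(u,v)$. By \eqref{mult} and Lemma~\ref{one} (ii),
\[
\Delta(u,v)\ll\Delta(u,k)\Delta(k,v),\qquad\Delta(k,k+1)\ll1 .
\]
For $x\ge1$, let $\rho(x)$ be the number of levels $k<v$ with $\nu_k>e^x$. Between these levels, Proposition~\ref{key} applies with $K\ll e^x$, by Lemma~\ref{one} (i). Hence $\log\Delta(0,v)\ll(\rho(x)+1)x$.

Put $t=\log q_v$. Since $\int_1^\infty\rho(x)\,\mathrm dx\le\sum_{k<v}\log\nu_k\le t$, some $x\in[1,\sqrt t]$ satisfies $x\rho(x)\le2t/\log t$. Thus $\log\Delta(0,v)\ll t/\log t$.
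\end{proof}

\begin{lemma}\label{cover}
(i) For $k\ge u$, the set $E_u$ is covered by $O(M^+(u,k))$ intervals of length $\delta_k$.

\noindent (ii) There is a probability measure $\mu_u$ on $E_u$ such that, for all $k\ge u$ and all intervals $J$ with $\eta_k\le|J|\le\eta_{k-1}$,
\[
\mu_u(J)\ll\frac{\min\{1,|J|/\delta_k\}}{M^-(u,k)} .
\]
In particular, $\mu_u(J)\ll f(|J|)/(M^-(u,k)f(\delta_k))$ for every dimension function $f$.
\end{lemma}

\begin{proof}
(i) By Lemmas~\ref{holes} (iii) and~\ref{one}, the part of $E_{k,k+1}$ in a cell of order $k$ lies in two intervals of length $O(\nu_k\eta_k)=O(\delta_k)$.

(ii) Distribute unit mass equally among the cells counted by $M^-(u,v)$. For $u\le j\le v$, Lemma~\ref{even} shows that each cell of order $j$ receives mass
\[
\ll\frac{M^-(j,v)}{q_j\,M^-(u,v)}\ll\frac1{M^-(u,j)} .
\]
Let $\mu_u$ be a weak limit point as $v\to\infty$. A small neighbourhood of $J$ meets $O(1)$ cells of order $k$ and $O(|J|/\eta_k)$ cells of order $k+1$. As $M^-(u,k+1)\gg\nu_kM^-(u,k)$, the estimate follows.

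The measure $\mu_u$ is carried by the union of $E_u$ and the endpoints of the holes. It has no atoms, because $M^-(u,k+2)\ge2M^-(u,k)$. Hence $\mu_u(E_u)=1$. The last assertion follows from $\min\{1,r/\delta\}\le f(r)/f(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $u$. By \eqref{sandwich} and Lemma~\ref{subexp}, the numbers $N_k$, $M_k^-$ and $M^+(u,k)$ agree up to factors $q_k^{o(1)}$. Note also that $N_k\le q_k\le1/\delta_k$.

Lemma~\ref{cover} (i) gives the upper bound for $\Hdim E_u$, and hence for $\Hdim\UU_\psi[\theta]$. If $0<t<\varliminf\log N_k/(-\log\delta_k)$, then $M_k^-\delta_k^t\ge1$ for large $k$. So $\mu_0(J)\ll|J|^t$ for short intervals $J$, and $\Hdim E_0\ge t$.

Intervals of length $\eta_{k-1}\asymp1/q_k$ have $\mu_0$-measure $O(1/M_k^-)$. By Fact~\ref{fact} (ii), this gives the lower bound for the packing dimension.

For the upper bound, let $t\le1$ satisfy $N_k\le q_k^t$ for large $k$, and let $\eta_k\le r<\eta_{k-1}$. Then $E_u$ is covered by $q_k^{o(1)}M_k^-\max\{1,\delta_k/r\}$ intervals of length $r$. Here $M_k^-\le q_k^t\le r^{-t}$, and
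\[
M_k^-\delta_k/r\ll M_{k+1}^-\eta_k/r\le\eta_k^{1-t}/r\le r^{-t}.
\]
So the upper box dimension of $E_u$ is at most $t$, and Fact~\ref{fact} (iii) applies.

Finally, for $\psi(Q)=c/Q$ we have
\begin{equation}\label{delta}
\delta_k\asymp\min\Big\{\frac1{q_k},\sqrt{\frac c{q_kq_{k+1}}}\Big\},
\end{equation}
which gives the last formula.
\end{proof}

\section{The case of $\tau=1$ and proof of Theorem~\ref{critical}}\label{sec:crit}

In this section $\psi(Q)=c/Q$, and the implied constants may depend on an upper bound for $c$. By \eqref{delta}, $\delta_k\asymp(q_kq_{k+1})^{-1/2}$ and $\nu_k\asymp\sqrt{a_{k+1}}$. By Lemma~\ref{one} (iii), Proposition~\ref{key} applies to every range of levels. Together with \eqref{mult} and \eqref{sandwich}, it gives
\begin{equation}\label{quasi}
M^+(u,v)\asymp M^-(u,v)\asymp\frac{q_uN_v}{N_u},\qquad |E_{0,v}|\asymp\frac{N_v}{q_v},
\end{equation}
where $|\cdot|$ denotes Lebesgue measure.

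\begin{proof}[Proof of Theorem~\ref{critical}]
(i) We use primes for the objects attached to $\theta'=\mathsf G^u\theta$. For $\ell\le5$, both $N_{u+\ell}/N_u$ and $N'_\ell$ are $\asymp(a_{u+1}\cdots a_{u+\ell})^{1/2}$. So it suffices to show that $N_{u+\ell}/N_{u+5}\asymp N'_\ell/N'_5$ for $\ell>5$.

We have
\[
\eta_{u+j}=\eta_{u-1}\eta'_j,\qquad \eta_{u-1}q_{u+j}=q'_j-(-1)^jq_{u-1}\eta_{u-1}\eta'_j .
\]
Indeed, these identities hold for $j=-1,0$, and in each of them both sides satisfy the same recurrence. In particular $|\eta_{u-1}q_{u+j}-q'_j|\le\eta'_j$.

Take $s\le q_{u+4}$ and $s'\le q'_4$. The long cells $I_{u+5}(s)$ and $I'_5(s')$ are similar, together with all their subdivisions. Corresponding holes, of levels $u+j$ and $j$, are defined by the radii $c/(\eta_{u-1}Q\eta'_j)$ and $c/(Q'\eta'_j)$, where
\[
Q=s-1+\sum_{i=5}^jb_iq_{u+i},\qquad Q'=s'-1+\sum_{i=5}^jb_iq'_i,\qquad 0\le b_i\le a'_{i+1}.
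\]
Since $\sum_{i\ge5}a'_{i+1}\eta'_i=\eta'_4+\eta'_5<1$, we get
\[
\big|(\eta_{u-1}Q-Q')-\big(\eta_{u-1}(s-1)-(s'-1)\big)\big|<1 .
\]
Recall that $q'_4\ge5$. For $(s,s')=(1,q'_4)$ we obtain $\eta_{u-1}Q\le Q'$. So, under the similarity, each hole for $\theta$ lies in the corresponding hole for $\theta'$. For $(s,s')=(q_{u+4},1)$ the inclusions are reversed.

By Lemma~\ref{even} and \eqref{quasi}, for every $s$ the cell $I_{u+5}(s)$ contains $\asymp N_{u+\ell}/N_{u+5}$ cells counted by $M^-(u+5,u+\ell)$. The analogous number for $I'_5(s')$ is $\asymp N'_\ell/N'_5$. The two choices of $(s,s')$ therefore give the two required inequalities. All constants in the argument are effective.

(ii) Let $\lambda$ be the lower limit in the statement. By Lemma~\ref{cover}, Fact~\ref{fact} (i) and \eqref{quasi},
\[
\HH^f(E_u)\asymp\lambda\,q_u/N_u .
\]
This settles the case $\lambda=0$. Let $\lambda>0$. If $q_u/N_u$ is unbounded, then $\HH^f(\UU_\psi[\theta])=\infty$, and so $\HH^f(\TT)=\infty$ as well.

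Otherwise $|E_0|>0$ by \eqref{quasi}. If $y\in\UU_\psi[\theta]$ and $y\ne\theta$, then $y-\theta\in\UU_\psi[\theta]$. By ergodicity of the rotation, $\UU_\psi[\theta]$ has full Lebesgue measure. Now $\HH^f$ is a multiple of Lebesgue measure if $f(r)/r$ is bounded, and it is infinite on sets of positive Lebesgue measure if not. In both cases $\HH^f(\UU_\psi[\theta])=\HH^f(\TT)$.
\end{proof}

\section{Proofs of Theorems~\ref{values} and~\ref{conti}}\label{sec:cons}

Let $\psi(Q)=c/Q$. We first show that, for a large absolute constant $\Lambda$ and with absolute implied constants,
\begin{equation}\label{deficit}
\sum_{\substack{j\le k\\ a_j\ge\Lambda c}}\log\frac{a_j}c\ \ll\ \log\frac{q_k}{N_k}\ \ll\sum_{\substack{j\le k\\ a_j>\max\{1,c-1\}}}\log\Big(2+\frac{a_j}c\Big).
\end{equation}
By Lemma~\ref{one} (ii) and \eqref{delta}, $M^\pm(j-1,j)/q_j\asymp\min\{1,\sqrt{c/a_j}\}$. We use \eqref{mult} to isolate the levels $j-1$ that occur in a sum.

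For the left inequality, use $M^+(u,v)\le q_v$ on the remaining ranges. For the right inequality, note that the remaining levels have no holes, so that $M^-(u,v)=q_v$ there. Indeed, if $a_j=1$, then $a\le2$ and only $H_0$ occurs. If $a_j\le c-1$, then $2c/q_j\ge2/q_{j-1}$ exceeds the length of every gap of $\{\theta,\dots,q_{j-1}\theta\}$. This proves \eqref{deficit}.

\begin{proof}[Proof of Theorem~\ref{values}]
(i) We have $0\le\log N_k\le\log q_k$. So $\log N_k$ has a finite integral $\phi_k$ with respect to the Gauss measure $\mathrm d\theta/((1+\theta)\log2)$. By Theorem~\ref{critical} (i), $|\phi_{j+k}-\phi_j-\phi_k|\le\log C$. Hence $|\phi_k-k\lambda|\le\log C$ for some $\lambda$.

Kingman's subadditive ergodic theorem, applied to $\log(CN_k)$, gives $k^{-1}\log N_k\to\lambda$ almost everywhere. By L\'evy's theorem, $k^{-1}\log q_k\to\pi^2/(12\log2)$ almost everywhere. Theorem~\ref{main} now gives the formula for $d(c)$. By Birkhoff's theorem, both sums in \eqref{deficit} are $\asymp k/c$ for almost all $\theta$ and large $k$. Thus $1-d(c)\asymp1/c$.

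(ii) Some $\theta'=\mathsf G^u\theta$ is periodic under $\mathsf G$, say with period $P$. By Theorem~\ref{critical} (i), the sequence $j\mapsto\log N_{jP}(\theta')$ is additive up to a bounded error. It is therefore linear up to a bounded error. Hence $\log N_k(\theta)$, like $\log q_k$, is linear in $k$ up to a bounded error. The assertions follow from Theorems~\ref{main} and~\ref{critical} (ii).

(iii) Let $c=1$. If $\sum_{j\le k}\log a_j=o(k)$, then $\log q_{k+1}\sim\log q_k\asymp k$. By \eqref{deficit}, $\log(q_k/N_k)=o(k)$, so the dimension is one.

Conversely, suppose that the dimension is one. Then $\log(q_k/N_k)=o(\log q_k)$. By \eqref{deficit}, the terms with $a_j\ge\Lambda$ contribute $o(\log q_k)$ to $\sum_{j\le k}\log a_j$. It follows that $\log q_k=O(k)$, that these indices have density zero, and that $-\log|E_{0,k}|=o(k)$. It remains to show, for a large fixed $R$, that the indices $k>R$ with
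\begin{equation}\label{window}
a_{k+1}\ge2,\qquad a_j<\Lambda\ \text{ for }|j-k|\le R
\end{equation}
have density zero.

For such a $k$ and for $s\le q_{k-1}$, the hole $H_1$ of $T_k(s)$ has length $\eta_{k-1}-2/(s+2q_k-1)$ in $\TT$, whenever this number is non-negative. Moreover,
\[
(q_{k-1}+2q_k)\eta_{k-1}-2=q_{k-1}(\eta_{k-1}-2\eta_k)\ge q_{k-1}\eta_{k+1}\gg1 .
\]
So if $R$ is large enough, this hole has length $\gg1/q_k$ whenever $q_{k-1}-2q_{k-R}<s\le q_{k-1}$.

These $2q_{k-R}$ consecutive points $s\theta$ leave no gap longer than $\eta_{k-R-1}$. None of them is an endpoint of a cell, since such endpoints have the form $j\theta$ with $j\le0$. Hence every cell of order $k-R$ contains one of these points, and with it the hole. By \eqref{quasi},
\[
|E_{0,k-R}|-|E_{0,k+1}|\gg M_{k-R}^-/q_k\gg_R|E_{0,k-R}| .
\]
Since $-\log|E_{0,k}|=o(k)$, the indices \eqref{window} have density zero.
\end{proof}

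\begin{proof}[Proof of Theorem~\ref{conti}]
The left inequality is clear. Put $\varepsilon=c'-c$, use primes for the objects attached to $c'$, and let constants depend on $c_0$.

A hole of level at least $u$ for $c$ lies within distance $\varepsilon/q_u$ of the corresponding hole for $c'$, or of its centre if the latter hole is empty. Consider a cell of order $v$ inside $E'_{u,v}$. Its longer tile has length greater than $1/(4q_v)$. By Lemma~\ref{sym} (i), the holes for $c$ with level in $[u,v)$ cover at most a length $4\varepsilon/q_u$ of this tile. So the cell meets $E_{u,v}$ if $q_v/q_u\le1/(16\varepsilon)$. In that case \eqref{quasi} gives
\[
N'_v/N'_u\ll N_v/N_u .
\]
The same bound holds whenever $v=u+1$, since both sides are then $\asymp\sqrt{a_v}$.

A greedy choice divides $[0,k)$ into at most $1+2\log q_k/|\log(16\varepsilon)|$ ranges of these two kinds. Thus $\log(N'_k/N_k)\ll1+\log q_k/|\log\varepsilon|$, and Theorem~\ref{main} completes the proof.
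\end{proof}

\section{Examples}

\begin{example}\label{ex1}
Let $\psi(Q)=Q^{-\tau}$ with $\tau<1$. Holes can occur only at the levels $k_1<k_2<\cdots$ where $q_{k+1}^\tau>q_k$. Suppose that there are infinitely many such levels. At these levels $\delta_k\asymp(q_kq_{k+1})^{-\tau/(1+\tau)}$, and at the others $\delta_k\asymp1/q_k$. Only $O_\tau(\log\log q_k)$ of the $k_j$ precede $k$, so \eqref{mult} gives
\[
N_k=q_k^{1+o(1)}\prod_{k_j<k}q_{k_j}\delta_{k_j}.
\]
The lower limit in Theorem~\ref{main} is then attained along $(k_j)$. We recover the formula of \cite[Theorem 1]{KL} for $\tau<1$.
\end{example}

\begin{example}\label{ex2}
Let $\theta_t=[0;t,t,\dots]$ and $\psi(Q)=1/Q$. By Theorem~\ref{values}, for every $t\ge2$ the dimension $d_t$ of $\UU_1[\theta_t]$ is less than one, and $\HH^{d_t}(\UU_1[\theta_t])=\infty$. This applies in particular to $\sqrt2-1$.

For large $t$ we have $m=2\sqrt t+O(1)$ for every tile. As in the proof of Lemma~\ref{one} (iii), the holes from the one starting at $m$ up to $H_{a-10}$ form one interval, which ends at $A-O(1)$. Hence $M_k^\pm=(2\sqrt t+O(1))^k$, and
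\[
d_t=\frac12+\frac{\log2+O(t^{-1/2})}{\log t}.
\]
\end{example}

\begin{example}\label{ex3}
Let $\theta=(\sqrt5-1)/2$, so that $\eta_k=\theta^{k+1}$. Put
\[
\psi(Q)=\tfrac{19}{20}\min_{1\le j\le Q}\|j\theta\|=\tfrac{19}{20}\,\eta_k\qquad(q_k\le Q<q_{k+1}).
\]
As $q_k\eta_k\ge\theta^2$, we have $\psi(Q)>1/(3Q)$. Every integer $n\ge2$ fails the admissibility condition at $Q=n-1$. So $N_k=1$, and both expressions in Theorem~\ref{main} vanish. They would still vanish if finitely many values of $Q$ were ignored.

Now take integers $1=k_1<k_2<\cdots$ with $k_{i+1}-k_i\in\{3,5\}$, and let $y=\sum_i(-1)^{k_i}\eta_{k_i}$. For $k\ge2$ and $q_k\le Q<q_{k+1}$, put $n=\sum_{k_i<k}q_{k_i}$. Then $1\le n\le q_k$. The series for $y$ is alternating, so
\[
\|n\theta-y\|\le\big(1-\theta^5(1-\theta^3)\big)\eta_k<\psi(Q).
\]
Thus $y\in\UU_\psi[\theta]$. These points form a similar copy of the attractor of the maps $x\mapsto1-\theta^3x$ and $x\mapsto1-\theta^5x$. The two maps send $[1-\theta^3,1]$ to disjoint subintervals. Therefore $\Hdim\UU_\psi[\theta]>0$, and both formulae of Theorem~\ref{main} fail for this $\psi$.
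\end{example}

\end{document}
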